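# THE CRITICAL EXPONENT OF SELF-INTERSECTION LOCAL TIME: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Bass and Chen expressed the upper tail and the critical exponent of the renormalized self-intersection local time of planar Brownian motion through the best constant of a Gagliardo–Nirenberg inequality. We give a short proof of both results. It needs no compactification and no intersection local times of independent paths.

**1. Introduction.** Let $X_t$ be a Brownian motion in $\mathbb R^2$. Its renormalized self-intersection local time is

$$(1.1)\qquad \beta_t=\lim_{\eta\to0}\left[\int_0^t\!\int_0^s\varphi_\eta(X_s-X_u)\,du\,ds-\mathbb E\int_0^t\!\int_0^s\varphi_\eta(X_s-X_u)\,du\,ds\right],$$

where $\varphi_\eta(x)=\eta^{-2}\varphi(x/\eta)$ and $\varphi$ is a nonnegative Schwartz function of integral one. Write $A$ for the smallest constant such that

$$(1.2)\qquad \|g\|_4\le A\,\|\nabla g\|_2^{1/2}\|g\|_2^{1/2},\qquad g\in H^1(\mathbb R^2).$$

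Varadhan [18] proved that $\mathbb Ee^{\gamma\beta_1}$ is finite for negative $\gamma$, and Le Gall [12] that it remains finite up to a positive, finite threshold. Bass and Chen [1] located the threshold.

THEOREM 1.1. *The expectation $\mathbb Ee^{\gamma\beta_1}$ is finite for every real $\gamma<A^{-4}$ and infinite for every $\gamma>A^{-4}$.*

They derived this from a large deviation estimate.

THEOREM 1.2. *As $t\to\infty$,*
$$\frac1t\log\mathbb P(\beta_1\ge t)\longrightarrow -A^{-4}.$$

Our purpose is to prove these two theorems directly. The sharp lower tail and the laws of the iterated logarithm in [1] are not treated here.

The upper bound in [1] rests on Le Gall's theorem and on Chen's theorem [5] for two independent Brownian motions, which already contains the constant $A^{-4}$. A second proof, valid also for stable processes, is due to Bass, Chen and Rosen [2]; see also the monograph [6]. It has two parts.

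1. One replaces $\beta_t$ by half the squared $L^2$ norm of a smoothed occupation density. In [2] the error is controlled by Fourier moment estimates for two independent paths, a dyadic decomposition and an Orlicz norm inequality.
2. One finds the exponential moments of that norm. In [2] these are taken from Chen and Rosen [7]. The difficulty is the upper bound, which is usually reached by compactifying, either on a torus or in the manner of Mukherjee and Varadhan [13]. See [11] for a survey and [14] for recent work.

We keep this plan but replace both parts. The main point concerns the second. The Feynman–Kac formula and (1.2) control the inner product of the occupation density with any fixed unit vector of $L^2$. The norm is a supremum over all unit vectors, and this is why compactness seems to be needed. We instead cut time into blocks and test each block against the normalized occupation density of the path *before* that block. An elementary inequality shows that these inner products add up to at least the norm, apart from a small error. Each test vector is known when its block starts, so the Markov property finishes the argument. For the first part we use one stochastic integral and Hölder's inequality.

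Bounding a norm by predictable linear functionals is a known device for vector-valued martingales; see Pinelis [15], Rakhlin and Sridharan [16] and Cutkosky and Mehta [8]. We have not seen it applied to intersection local times. The stochastic integral is related to the Tanaka formulas of [3] and is the Brownian case of the representation of Hu, Nualart and Song [10]. Bley and Thomas [4] use such representations to bound exponential moments. Our lower bound is the Feynman–Kac and Gärtner–Ellis argument of [1], without the moment comparison needed there.

Section 2 sets up the notation and proves two lemmas. Section 3 proves the theorems, using an approximation estimate that is established independently in Section 4.

**2. Preliminaries.** Under $\mathbb P^x$ the process starts at $x$, and $\mathbb P=\mathbb P^0$. Its filtration is $\mathcal F_t$ and the density of $X_s$ is $p_s(x)=(2\pi s)^{-1}e^{-|x|^2/2s}$. We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^2)$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mathbb R^2)$. For a random variable $Y$, let $\|Y\|_{(m)}=(\mathbb E|Y|^m)^{1/m}$. The constants $c_1,c_2,\dots$ are positive and finite.

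For $\varepsilon>0$ define
$$L_t^\varepsilon(x)=\int_0^tp_{\varepsilon/2}(x-X_s)\,ds,\qquad \beta_t^\varepsilon=\tfrac12\|L_t^\varepsilon\|_2^2-\tfrac12\mathbb E\|L_t^\varepsilon\|_2^2 .$$
Since $p_{\varepsilon/2}*p_{\varepsilon/2}=p_\varepsilon$, we have $\frac12\|L_t^\varepsilon\|_2^2=\int_0^t\int_0^sp_\varepsilon(X_s-X_u)\,du\,ds$. Thus $\beta_t^\varepsilon$ is the bracket in (1.1) with $p_\varepsilon$ in place of $\varphi_\eta$, and

$$(2.1)\qquad \tfrac12\mathbb E\|L_t^\varepsilon\|_2^2=\int_0^t\!\int_0^s\frac{du\,ds}{2\pi(\varepsilon+s-u)}\le t\log(1+t/\varepsilon).$$

Brownian scaling gives

$$(2.2)\qquad (\beta_t,\beta_t^\varepsilon)\overset{d}{=}(t\beta_1,\,t\beta_1^{\varepsilon/t}).$$

Besides Itô calculus, we use two textbook results.

*The Feynman–Kac formula* ([17], Section 6). For bounded continuous $f$, the operators
$$T_sg(x)=\mathbb E^x\left[g(X_s)\exp\int_0^sf(X_r)\,dr\right]$$
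form the self-adjoint semigroup on $L^2$ generated by $\frac12\Delta+f$. The quadratic form of this generator is $Q_f(g)=\langle f,g^2\rangle-\frac12\|\nabla g\|_2^2$, $g\in H^1$. By the spectral theorem, together with Jensen's inequality for the second bound,

$$(2.3)\qquad \|T_s\|_{2\to2}\le\exp\Big(s\sup_{\|g\|_2=1}Q_f(g)\Big),\qquad \langle g,T_sg\rangle\ge e^{sQ_f(g)}\quad\text{if }\|g\|_2=1 .$$

*The Gärtner–Ellis theorem* ([9], Theorem 2.3.6). Suppose the $Y_t$ are real random variables and $\Lambda(\theta)=\lim_{t\to\infty}t^{-1}\log\mathbb Ee^{\theta Y_t}$ exists, is finite and is differentiable on all of $\mathbb R$. Then $Y_t/t$ satisfies the large deviation principle with speed $t$ and rate function $\sup_\theta\{\theta y-\Lambda(\theta)\}$.

The constant $A$ enters the upper bound through the following lemma.

LEMMA 2.1. *If $f\in L^2$ is nonnegative, bounded and continuous, then for all $x\in\mathbb R^2$ and $h>0$,*
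$$\mathbb E^x\exp\int_0^hf(X_s)\,ds\le(1+h\|f\|_2)\exp\Big(\|f\|_\infty+\tfrac12A^4\|f\|_2^2\,h\Big).$$

PROOF. Put $\lambda=\frac12A^4\|f\|_2^2$. If $\|g\|_2=1$, the Cauchy–Schwarz inequality and (1.2) give
$$Q_f(g)\le A^2\|f\|_2\|\nabla g\|_2-\tfrac12\|\nabla g\|_2^2\le\lambda .$$
Hence $\|T_sf\|_2\le e^{\lambda s}\|f\|_2$ by (2.3). Differentiating $\exp\int_0^sf(X_r)\,dr$ in $s$ shows that $T_h1=1+\int_0^hT_sf\,ds$. Finally, $\int_0^hf(X_s)\,ds\le\|f\|_\infty+\int_1^{1+h}f(X_s)\,ds$. By the Markov property at time 1, the expectation in the lemma is therefore at most
$$e^{\|f\|_\infty}\int p_1(y-x)\,T_h1(y)\,dy\le e^{\|f\|_\infty}\big(1+h\|p_1\|_2\|f\|_2\,e^{\lambda h}\big).$$
Since $\|p_1\|_2\le1$, this proves the lemma. □

The next lemma is deterministic, and it is what takes the place of compactness.

LEMMA 2.2. *Let $b>0$ and let $\ell_1,\dots,\ell_n\in L^2$ have norm at most $b$. Set $S_0=0$, $S_j=\ell_1+\dots+\ell_j$ and*
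$$u_j=\frac{S_{j-1}}{(nb^2+\|S_{j-1}\|_2^2)^{1/2}} .$$
*Then $\|u_j\|_2\le1$ and*
$$\|S_n\|_2\le\tfrac32b\sqrt n+\sum_{j=1}^n\langle u_j,\ell_j\rangle .$$

PROOF. The bound on $u_j$ is clear. Let $R_j=(nb^2+\|S_j\|_2^2)^{1/2}$. Then
$$2R_{j-1}(R_j-R_{j-1})\le R_j^2-R_{j-1}^2\le2\langle S_{j-1},\ell_j\rangle+b^2 .$$
Dividing by $2R_{j-1}\ge2b\sqrt n$ gives $R_j-R_{j-1}\le\langle u_j,\ell_j\rangle+b/(2\sqrt n)$. Sum over $j$, and use $R_0=b\sqrt n$ and $\|S_n\|_2\le R_n$. □

**3. Large deviation estimates.** In this section we take $t\ge2$, set $\varepsilon=t^{-1/3}$ and abbreviate $L_t^\varepsilon$ to $L_t$.

THEOREM 3.1. *For every real $\theta$,*
$$\lim_{t\to\infty}\frac1t\log\mathbb E\,e^{\theta\|L_t\|_2}=\tfrac12A^4\max(\theta,0)^2 .$$

PROOF. If $\theta\le0$, Jensen's inequality gives $1\ge\mathbb Ee^{\theta\|L_t\|_2}\ge\exp\{\theta(\mathbb E\|L_t\|_2^2)^{1/2}\}$, so the limit is zero by (2.1). From now on let $\theta>0$.

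We begin with the upper bound. Let $n=\lceil t^{2/3}\rceil$ and $h=t/n$, and put
$$\ell_j=\int_{(j-1)h}^{jh}p_{\varepsilon/2}(\cdot-X_s)\,ds,\qquad 1\le j\le n .$$
Since $\|p_{\varepsilon/2}\|_2\le\varepsilon^{-1/2}$, Lemma 2.2 applies with $b=h\varepsilon^{-1/2}$ and $S_n=L_t$. It gives

$$(3.1)\qquad \theta\|L_t\|_2\le\frac{3\theta t}{2\sqrt{n\varepsilon}}+\sum_{j=1}^n\int_{(j-1)h}^{jh}f_j(X_s)\,ds,\qquad f_j=\theta\,p_{\varepsilon/2}*u_j .$$

The function $f_j$ is nonnegative and continuous, with $\|f_j\|_2\le\theta$ and $\|f_j\|_\infty\le\theta\varepsilon^{-1/2}$. It is also $\mathcal F_{(j-1)h}$-measurable. So the Markov property and Lemma 2.1 yield
$$\mathbb E\left[\exp\int_{(j-1)h}^{jh}f_j(X_s)\,ds\,\Big|\,\mathcal F_{(j-1)h}\right]\le(1+\theta h)\exp\Big(\theta\varepsilon^{-1/2}+\tfrac12A^4\theta^2h\Big).$$
Exponentiate (3.1) and use this bound for $j=n,n-1,\dots,1$ in turn. The result is
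$$\log\mathbb Ee^{\theta\|L_t\|_2}\le\tfrac12A^4\theta^2t+\frac{3\theta t}{2\sqrt{n\varepsilon}}+\frac{\theta n}{\sqrt\varepsilon}+n\log(1+\theta h)=\tfrac12A^4\theta^2t+O(t^{5/6}).$$

For the lower bound, fix $g\in C_c^\infty(\mathbb R^2)$ with $\|g\|_2=1$. Let $u=g^2/\|g\|_4^2$, a unit vector in $L^2$, and let $f=\theta\,p_{\varepsilon/2}*u\ge0$. Then
$$\theta\|L_t\|_2\ge\theta\langle u,L_t\rangle\ge\int_1^tf(X_s)\,ds .$$
Choose $c_1$, depending only on $g$, such that $c_1|g|\le p_1\le1$. The Markov property, the positivity of $T_{t-1}$ and (2.3) give
$$\mathbb Ee^{\theta\|L_t\|_2}\ge\int p_1(y)\,T_{t-1}1(y)\,dy\ge c_1^2\langle g,T_{t-1}g\rangle\ge c_1^2\,e^{(t-1)Q_f(g)} .$$
As $t\to\infty$ we have $f\to\theta u$ in $L^2$, and hence
$$\liminf_{t\to\infty}\frac1t\log\mathbb Ee^{\theta\|L_t\|_2}\ge\theta\|g\|_4^2-\tfrac12\|\nabla g\|_2^2 .$$
Replacing $g(x)$ by $rg(rx)$ preserves $\|g\|_2$ and turns the right side into $r\theta\|g\|_4^2-\frac12r^2\|\nabla g\|_2^2$. The maximum of this over $r>0$ is $\frac12\theta^2\|g\|_4^4/\|\nabla g\|_2^2$. Since $C_c^\infty$ is dense in $H^1$, the supremum over $g$ is $\frac12A^4\theta^2$. □

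To pass from $L_t$ to $\beta_t$ we need the following estimate, whose proof is in Section 4.

PROPOSITION 3.2. *There is $c_2$ such that for all $a>0$ and all integers $m\ge2$,*
$$\|\beta_1-\beta_1^a\|_{(m)}\le c_2\,m^{5/4}a^{1/4}.$$

PROOF OF THEOREM 1.2. By Theorem 3.1 and the Gärtner–Ellis theorem, $\|L_t\|_2/t$ satisfies the large deviation principle with a rate function equal to $y^2/(2A^4)$ for $y\ge0$. This function is continuous and increasing there, so

$$(3.2)\qquad \lim_{t\to\infty}\frac1t\log\mathbb P\big(\tfrac12\|L_t\|_2^2\ge zt^2\big)=-zA^{-4},\qquad z>0 .$$

Let $D_t=\beta_t-\frac12\|L_t\|_2^2$ and $m=\lceil t\rceil$. By (2.1), (2.2) and Proposition 3.2,
$$\|D_t\|_{(m)}\le c_2\,t\,m^{5/4}(\varepsilon/t)^{1/4}+t\log(1+t/\varepsilon)\le c_3\,t^{2-1/12}.$$
Chebyshev's inequality gives $\mathbb P(|D_t|\ge\delta t^2)\le(c_3t^{-1/12}/\delta)^m$, and therefore

$$(3.3)\qquad \lim_{t\to\infty}\frac1t\log\mathbb P(|D_t|\ge\delta t^2)=-\infty,\qquad\delta>0 .$$

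By (2.2), $\mathbb P(\beta_1\ge t)=\mathbb P(\beta_t\ge t^2)$. For $0<\delta<1$ this probability lies between
$$\mathbb P\big(\tfrac12\|L_t\|_2^2\ge(1+\delta)t^2\big)-\mathbb P(|D_t|\ge\delta t^2)$$
and
$$\mathbb P\big(\tfrac12\|L_t\|_2^2\ge(1-\delta)t^2\big)+\mathbb P(|D_t|\ge\delta t^2).$$
Apply (3.2) and (3.3), and let $\delta\to0$. □

PROOF OF THEOREM 1.1. For $\gamma>0$ we have $\mathbb Ee^{\gamma\beta_1}=\gamma\int_{-\infty}^\infty e^{\gamma t}\,\mathbb P(\beta_1\ge t)\,dt$, so the assertion follows from Theorem 1.2. Since $\beta_t\ge D_t$, we also have $\mathbb P(\beta_1\le-t)\le\mathbb P(|D_t|\ge t^2)$. By (3.3) this decays faster than any exponential, which settles the case $\gamma\le0$. □

**4. The approximation estimate.** We first record two moment bounds. The first is a form of Kac's moment formula, and the second is due to Zakai [19].

LEMMA 4.1. *Let $m\ge2$ be an integer.*

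(a) *If $k\in L^{4/3}$ and $c_4=e\,\Gamma(1/4)$, then*
$$\Big\|\int_0^1|k(X_s)|\,ds\Big\|_{(m)}\le c_4\,m^{3/4}\|k\|_{4/3}.$$

(b) *If $H$ is a bounded predictable process with values in $\mathbb R^2$, then*
$$\Big\|\int_0^1H_r\cdot dX_r\Big\|_{(m)}\le\sqrt m\,\sup_{r\le1}\|H_r\|_{(m)}.$$

PROOF. (a) We may assume $\|k\|_{4/3}=1$. By Hölder's inequality, $\mathbb E^x|k(X_s)|\le\|p_s\|_4\le s^{-3/4}$ for every $x$. Expand the $m$th power, order the times and apply the Markov property. Writing $r_1,\dots,r_m>0$ for the gaps between successive times, we find that the $m$th moment is at most
$$m!\int_{\sum r_i\le1}\prod_{i=1}^mr_i^{-3/4}\,dr\le m!\,e^m\left(\int_0^\infty e^{-mr}r^{-3/4}\,dr\right)^m=m!\,(c_4m^{-1/4})^m .$$
Here we used that $1\le e^{m(1-\sum r_i)}$ on the domain of integration. Now use $m!\le m^m$.

(b) Let $y(r)=\mathbb E|\int_0^rH_s\cdot dX_s|^m$. By Itô's formula and Hölder's inequality, $y$ is absolutely continuous and
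$$y'(r)\le\tfrac12m(m-1)\,y(r)^{1-2/m}\|H_r\|_{(m)}^2\qquad\text{a.e.}$$
So for $\delta>0$ the derivative of $(y+\delta)^{2/m}$ is at most $(m-1)\|H_r\|_{(m)}^2$. Integrate over $[0,1]$ and let $\delta\to0$. □

PROOF OF PROPOSITION 3.2. Put $K_v=\int_0^v\nabla p_w\,dw$. By scaling, $\|\nabla p_w\|_{4/3}$ is a constant times $w^{-3/4}$. Hence $K_v\in L^{4/3}$, $K_0=0$ and

$$(4.1)\qquad \|K_v-K_{v'}\|_{4/3}\le c_5|v-v'|^{1/4}.$$

For a Schwartz function $\psi$, let
$$B(\psi)=\int_0^1\!\int_0^s\big[\psi(X_s-X_u)-\mathbb E\psi(X_s-X_u)\big]\,du\,ds .$$
For fixed $u<s$, Itô's formula applied to the martingale $(\psi*p_{s-r})(X_r-X_u)$, $u\le r\le s$, gives
$$\psi(X_s-X_u)-\mathbb E\psi(X_s-X_u)=\int_u^s(\psi*\nabla p_{s-r})(X_r-X_u)\cdot dX_r .$$
The integrand is bounded by $\|\nabla\psi\|_\infty$, so the stochastic Fubini theorem allows us to integrate over $u$ and $s$. We obtain
$$B(\psi)=\int_0^1H_r\cdot dX_r,\qquad H_r=\int_0^r(\psi*K_{1-r})(X_r-X_u)\,du .$$
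For fixed $r$, the process $(X_r-X_{r-s})_{0\le s\le r}$ is a Brownian motion. Lemma 4.1(a) therefore gives $\|H_r\|_{(m)}\le c_4m^{3/4}\|\psi*K_{1-r}\|_{4/3}$, and Lemma 4.1(b) then gives

$$(4.2)\qquad \|B(\psi)\|_{(m)}\le c_4\,m^{5/4}\sup_{v\le1}\|\psi*K_v\|_{4/3}.$$

Take $\psi=\varphi_\eta-p_a$ and let $\eta\to0$, so that $B(\psi)\to\beta_1-\beta_1^a$. By (4.1) the set $\{K_v:0\le v\le1\}$ is compact in $L^{4/3}$, so $\varphi_\eta*K_v\to K_v$ in $L^{4/3}$ uniformly in $v\le1$. Also $p_a*K_v=K_{v+a}-K_a$ by the semigroup property. Fatou's lemma, (4.2) and (4.1) now yield
$$\|\beta_1-\beta_1^a\|_{(m)}\le c_4\,m^{5/4}\sup_{v\le1}\|K_v-K_{v+a}+K_a\|_{4/3}\le2c_4c_5\,m^{5/4}a^{1/4}.\qquad\square$$

REMARK 4.2. Applied to the difference of two mollifiers, (4.2) shows that the limit in (1.1) exists in every $L^m(\mathbb P)$ and does not depend on $\varphi$. With this as the definition of $\beta_t$, the proof uses no earlier result about intersection local times.
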